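# Proper 2-knots modulo exotic planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an exotic plane $U\subset\mathbb R^4$ such that any two topologically isotopic proper 2-knots become smoothly isotopic after end summing with copies of $U$. So smooth proper 2-knots modulo exotic planes are classified by their topological type, which answers a question of Gompf. We also extend Eli's theorem on irreducible annuli and Möbius strips to every ribbon surface other than a disc, and remove its smallness hypothesis from one of the two sides. By the first result, it cannot be removed from both.

## 1. Introduction

A *proper 2-knot* is a connected noncompact smooth surface without boundary, properly embedded in the standard $\mathbb R^4$. It need not be orientable. Isotopies are ambient, and smooth unless called topological. We write $\cong$ for "isotopic". In $\mathbb R^4$ this is the same as being related by an orientation-preserving diffeomorphism.

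An *exotic plane* is a proper 2-knot topologically isotopic to $\mathbb R^2$; for convenience we include the standard plane. Let $\Sigma(F)$ be the double cover of $\mathbb R^4$ branched along $F$. An exotic plane $P$ is *small* if every compact codimension-0 submanifold of $\Sigma(P)$ embeds smoothly in $\mathbb R^4$. We write $F\natural\mathcal P$ for an end sum of $F$ with a countable, possibly empty, family $\mathcal P$ of exotic planes, along a locally finite family of disjoint rays in $F$. This sum is topologically isotopic to $F$.

**Previous results.** Gompf [G25] constructed uncountably many exotic planes and used end sums with them to change the smooth types of other proper 2-knots. He asked whether smooth proper 2-knots *modulo exotic planes* differ from topological ones [G25, Introduction, Questions 4.5 and 6.7].

The strongest result we know on this question is Eli's [E, Theorem 1.1]. He constructed infinite families of topologically standard annuli and Möbius strips with these properties.

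1. They are *irreducible*: none is an end sum of the standard surface with exotic planes.
2. They remain distinct after end summing with small planes.
3. In the case of annuli, none is an end sum of a different one with an exotic plane.

He left (3) open for Möbius strips. The number of classes modulo all exotic planes also remained open. We determine it for every topological type.

**Theorem A.** *There is an exotic plane $U$ with the following property. If $F$ and $F'$ are topologically isotopic proper 2-knots, they become smoothly isotopic after end summing copies of $U$ along suitable locally finite families of rays. If $F$ has finite genus and finitely many ends, it suffices to sum one copy of $U$ at each end of each surface. In particular, $P\natural U\cong U$ for every exotic plane $P$.*

Thus each topological type of smooth proper 2-knot contains exactly one class modulo exotic planes. The second theorem strengthens Eli's. A surface in $B^4$ is *ribbon* if the radius function on it is Morse with no interior local maxima.

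**Theorem B.** *Let $F_0\subset\operatorname{int}B^4=\mathbb R^4$ be the interior of a compact connected ribbon surface other than a disc. There are proper 2-knots $F_1,F_2,\dots$, topologically isotopic to $F_0$, whose double branched covers are pairwise nondiffeomorphic Stein surfaces, with the following property. If*
$$F_n\natural\mathcal P\cong F_k\natural\mathcal Q\qquad(n\ge0,\ k\ge1),$$
*where $\mathcal P$ is arbitrary and $\mathcal Q$ consists of small planes, then $n=k$.*

This gives (1), (2) and (3) for all these topological types. They include knotted surfaces and the standard embeddings of every noncompact surface of finite type other than the plane. By Theorem A, no family has this property if $\mathcal Q$ is also allowed to be arbitrary.

**Method and credit.** Theorem A is an analogue of the Freedman–Taylor universal $\mathbb R^4$ [FT]. We borrow their idea of confining a topological disc problem to a smooth ball. Here the ambient manifold must stay standard, in contrast with [FT] and with the stable isotopy theorems of [GOP].

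We work with *beads*, which are topologically trivial local knots with one singular point. Section 3 shows that a topological Whitney move can be confined to a bead. Section 4 uses this to smooth compressing discs, and uses a chain of such discs to realize any homeomorphism supported in a chart. Section 5 globalizes the result, and Section 6 turns beads into exotic planes.

Section 7 proves Theorem B independently. Following Eli, it applies Gompf's Stein methods [G98, G17] to branched covers.

## 2. Results used for Theorem A

Let $M$ be a smooth 4-manifold without boundary. A *surface* in $M$ is a locally flat 2-dimensional submanifold without boundary, closed as a subset. A *singular point* is a point near which it is not a smooth submanifold.

A *chart* for a surface $S$ is an open set $V$ with $(V,V\cap S)$ homeomorphic to $(\mathbb R^4,\mathbb R^2)$. A *standard ball* for $S$ is a smooth ball $B$ near which $(M,B,S)$ is diffeomorphic to $(\mathbb R^4,B^4,\mathbb R^2)$.

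Whitney discs are embedded and framed, with interiors disjoint from the surfaces. We use freely that homotopic arcs in a 4-manifold are isotopic.

**(Q1) Handle straightening** ([Q, 2.2.2], [FQ, 8.1A]; for the finger move form see [G05, §5] or [CK, §2]). Let $h:D^k\times\mathbb R^{4-k}\to M$ be a topological embedding that is a local diffeomorphism near $\partial D^k\times\mathbb R^{4-k}$. If $k\le1$, a topological isotopy compactly supported in the interior of the handle makes $h$ a local diffeomorphism near the core. If $k=2$, the same holds with the core replaced by an immersed disc obtained from it by finitely many smooth finger moves.

**(Q2) Almost smoothing** (Freedman and Quinn; see [G25, §2.5]). Let $\Delta$ be a closed disc in a surface $T$ that is smooth near $\partial\Delta$. By [FQ, §9.3], $\Delta$ is the core of an arbitrarily thin handle as in (Q1) that meets $T$ only in $\Delta$. A topological isotopy compactly supported in the interior of this handle makes $\Delta$ smooth except at one point.

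**(Unk) Unknotting** ([FQ, 11.7A], [CP]). A locally flat disc in $B^4$ with boundary $\partial B^2$, whose complement has fundamental group $\mathbb Z$, is the image of $B^2$ under a homeomorphism fixing $\partial B^4$.

**(EK1) Fragmentation** ([EK, Theorem 5.1 and the proof of Corollary 1.3]). Let a compact set $C$ be covered by open sets $O_1,O_2$. There are compact sets $C_i\subset O_i$ with the following property. For each $\epsilon>0$, every homeomorphism supported in $C$ and sufficiently close to the identity is a product $uv$ of homeomorphisms that are $\epsilon$-close to the identity and supported in $C_1$ and $C_2$ respectively.

**(EK2) Isotopy extension** ([EK, Corollary 1.2]). If $h_t$ is a topological isotopy of $M$ and $C$ is compact, then $h_t|_C$ extends to a topological isotopy compactly supported in any given neighborhood of $\bigcup_t h_t(C)$.

## 3. Beads

### Topological Whitney moves

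**Lemma 3.1.** *Let $S$ be a smooth surface or a smooth compact disc. Let $\omega$ be an embedded disc, smooth except at one interior point. Suppose $\omega$ meets $S$ exactly in an arc $a\subset\partial\omega\cap\operatorname{int}S$ and is nowhere tangent to $S$. Then every neighborhood $O$ of $\omega$ contains a standard ball for $S$ with $\omega$ in its interior.*

*Proof.* Join the singular point $q$ to $a$ by an arc $c$ through the interior of $\omega$, smooth except at $q$. Take a small round ball $B_q\subset O\setminus S$ about $q$. Replace an initial segment of $c$ lying in $B_q$ by a smooth arc in $B_q$. This gives a smooth embedded arc $c'$ from $q$ to $a$.

A thin neighborhood $B$ of $a\cup c'$ is a standard ball. Its interior contains all of $c$ except a compact smooth subarc in $B_q$. That subarc is homotopic in $B_q$, rel endpoints, into $\operatorname{int}B$. By general position, an isotopy supported in $B_q$ carries it there and fixes the rest of $c$. Apply the inverse isotopy to $B$. Now $a\cup c\subset\operatorname{int}B$.

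Choose a subdisc $\omega'\subset\omega\cap\operatorname{int}B$ that is a neighborhood of $a\cup c$ in $\omega$, cut off by a smooth arc. The rest of $\omega$ is a smooth disc disjoint from $S$. So an isotopy supported in $O\setminus S$ shrinks $\omega$ within itself into $\operatorname{int}B$. Again apply the inverse isotopy to $B$. ∎

**Corollary 3.2.** *Let $h:X\to M$ be an open topological embedding of smooth 4-manifolds. Let $A\subset X$ be a smooth surface or disc with $h(A)$ smooth. Let $\omega$ be a smooth Whitney disc between $A$ and another sheet, with $\omega\cap A$ equal to one Whitney arc. Suppose $h$ is a local diffeomorphism near $\partial\omega$.*

*After changing $h$ near a compact subset of $\operatorname{int}\omega$, pushing $A$ across $\omega$ changes $h(A)$ by a homeomorphism supported in the interior of a standard ball for $h(A)$. This ball can be taken in any given neighborhood of $h(\omega)$.*

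*Proof.* By (Q2) we may assume that $h(\omega)$ has at most one singular point. Lemma 3.1 gives a standard ball $B$ with $h(\omega)\subset\operatorname{int}B$. Realize the push by a diffeomorphism supported in the neighborhood $h^{-1}(\operatorname{int}B)$ of $\omega$, and conjugate by $h$. ∎

### A countable supply of singularities

For $n\ge2$, consider the homeomorphisms $k$ of $B^4$ that are supported in the ball of radius $1-1/n$ and for which $k(B^2)$ has at most one singular point. They form a separable space in the sup metric. Fix a countable dense subset $\mathcal K_n$.

A singular point of a surface is *admissible* if the germ of the pair there is diffeomorphic to the germ of $(B^4,k(B^2))$ at its singular point, for some $k\in\bigcup_n\mathcal K_n$. A surface is *admissible* if all its singular points are. Its singular set is then closed and discrete.

A *bead* is an admissible disc $k(B^2)\subset B^4$ with at most one singular point, where $k$ is any homeomorphism supported in $\operatorname{int}B^4$. To *insert* it in $S$, identify a standard ball with $(B^4,B^2)$ by any diffeomorphism and replace $B^2$ by the bead. Every admissible germ occurs on a bead.

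**Lemma 3.3.**

*(a) In (Q2), the remaining singular point, if any, can be taken to be admissible.*

*(b) If a surface $T$ is admissible outside a compact set $C$, then an arbitrarily small topological isotopy, compactly supported in any given neighborhood of $C$, makes $T$ admissible.*

*Proof.* (a) Let $h$ be the handle in (Q2), and let $H$ be the image of its interior. Since $H$ is homeomorphic to $\mathbb R^4$, the Alexander trick shows that it suffices to move $\Delta$ by compactly supported homeomorphisms of $H$.

By (Q1), assume that $h$ is a local diffeomorphism near an immersed disc $D'$, with disjoint smooth Whitney discs $\omega_1,\dots,\omega_l$ undoing the finger moves. In the domain of $D'$, choose a disc $A$ whose interior contains one Whitney arc of each $\omega_j$ and which misses the other arcs. Then $A$ is embedded.

Corollary 3.2 gives disjoint standard balls for $h(A)$, one for each $\omega_j$. Join them along arcs in $h(A)$ to form one standard ball $B\subset H$. Identify $(B,B\cap h(A))$ with $(B^4,B^2)$.

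The Whitney moves turn $D'$ into a disc isotopic to the core, so we may replace $\Delta$ by the image of that disc under $h$. Thus
$$\Delta=k(B^2)\cup L,$$
where $k$ is supported in $\operatorname{int}B$ and $L$ is a compact smooth annulus meeting $k(B^2)$ only in $\partial B^2$. The annulus $L$ may pass through $B$. By (Q2) we may assume that $k(B^2)$ has at most one singular point.

Choose $n$ so that $k$ is supported in the ball of radius $1-1/n$. That ball is covered by the open sets $\operatorname{int}B\setminus L$ and $\operatorname{int}B\setminus k(B^2)$. For $k'\in\mathcal K_n$ close enough to $k$, (EK1) gives $k'k^{-1}=uv$, with $u$ supported in the first set and $v$ in the second. Then $u(\Delta)=k'(B^2)\cup L$, as required.

(b) Inside the given neighborhood, choose a compact subsurface with $T\cap C$ in its interior and no singular points on its boundary. Give it a fine triangulation and a normal bundle that is smooth near the boundary [FQ, §9.3]. Apply (Q1) to small 0- and 1-handles in this bundle, making $T$ smooth near the 1-skeleton. Then apply (a) to a slightly smaller disc in each 2-cell, using thin disjoint handles. ∎

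### Equivalence modulo beads

Two kinds of isotopy preserve an admissible surface $S$. A compactly supported isotopy of its smooth part extends to an isotopy of $(M,S)$, and a standard ball can be shrunk radially. Hence an inserted bead can be made tiny and slid along any path in the smooth part of $S$.

In particular, suppose beads are inserted in two rounds. Those of the second round can be shrunk and slid out of the balls of the first. So the result is isotopic to one obtained by a single round of insertions in disjoint balls. This also holds for locally finite families, because the moves take place in small neighborhoods of the individual balls.

For admissible surfaces $S,S'$ and an open set $O$, write $S\sim_O S'$ if, after inserting finitely many beads in $O$ into each, they become isotopic with compact support in $O$. Write $S\sim S'$ if they become isotopic after inserting locally finite families of beads in disjoint balls.

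Both relations are transitive. Given $S\sim S'\sim S''$, move the two families of balls on $S'$ apart and insert both families. Up to isotopy, the result is obtained from each of $S$ and $S''$ by two rounds of insertions.

## 4. Homeomorphisms supported in a chart

A *compressing disc* for $G$ is a smooth disc $D$ with $D\cap G=\partial D$ contained in the smooth part of $G$. We require that $D$ is nowhere tangent to $G$, and that a normal field of $\partial D$ in $G$ extends to a nowhere zero normal field of $D$.

Such a disc thickens to $D\times[-1,1]$, meeting $G$ in $\partial D\times[-1,1]$. Replacing this annulus by $D\times\{\pm1\}$ gives the compression $G/D$.

Two compressing discs are *dual at $x$* if they meet only at $x$, their boundaries cross transversely there, and near $x$ they lie on opposite sides of $G$ in a smooth hypersurface containing $G$.

**Lemma 4.1.** *If $D$ and $D^*$ are dual, then $G/D$ and $G/D^*$ are isotopic with support in a small neighborhood of $D\cup D^*$.*

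*Proof.* A neighborhood of $\partial D\cup\partial D^*$ in $G$ is a punctured torus. Thicken it along a normal field that points into $D$ along $\partial D$ and away from $D^*$ along $\partial D^*$. Adding the thickenings of $D$ and $D^*$ gives a smooth 3-ball. The two compressions of the punctured torus are properly embedded discs in this ball with the same boundary, so they are isotopic rel boundary. ∎

The next lemma smooths a topological compressing disc at the cost of beads on $G$.

**Lemma 4.2.** *Let $G\subset M$ be smooth, let $D$ be a compressing disc, and let $x\in\partial D$. Let $r$ be a homeomorphism of $(M,G)$ that is the identity near $\partial D$. Let $O\subset M\setminus\{x\}$ be an open set containing $r(D)\setminus\{x\}$.*

*By an isotopy compactly supported in $O$, followed by insertion of finitely many beads in $O$, we can change $G$ to a surface with a compressing disc $D'\subset O\cup\{x\}$ that agrees with $D$ near $x$.*

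*Proof.* Choose a disc $D_0\subset\operatorname{int}D$ such that $r$ is the identity near $\overline{D\setminus D_0}$. Take a thin 2-handle with core $D_0$ in $r^{-1}(O)\setminus G$, and apply (Q1) to $r$ on this handle. Then $r$ still preserves $G$, and it is a local diffeomorphism near an immersed disc $D''$ obtained from $D$ by finger moves. Let $\omega_1,\dots,\omega_l$ be disjoint Whitney discs undoing these moves.

We first work in the source of $r$, making changes only inside $r^{-1}(O)$. In the domain of $D''$, choose a disc $A$ that:

- meets the boundary in an arc $\alpha$ not containing $x$;
- contains one Whitney arc of each $\omega_j$ in its interior;
- misses the other Whitney arcs.

Both $A$ and the complementary disc $D_1$ are embedded. Near $\omega_j$ use the standard model $\mathbb R^2\times\mathbb R\times\mathbb R$, in which $\omega_j\subset\mathbb R^2\times0\times0$ lies between curves $\lambda$ and $\mu$, and
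$$A=\lambda\times\mathbb R\times0,\qquad D_1=\mu\times0\times\mathbb R.$$

Choose a nowhere zero normal field on $A$ that is the last coordinate field in these models and is tangent to $G$ along $\alpha$. There is no obstruction, since the field is prescribed only near disjoint arcs. Use it to thicken $A$ to a 3-ball $A\times[-\epsilon,\epsilon]$ meeting $G$ in $\alpha\times[-\epsilon,\epsilon]$. Push $G$ across this 3-ball. The resulting surface $G_1$ contains $A\times\{\pm\epsilon\}$ and $\partial D_1$.

The normal field of $\partial D_1$ in $G_1$ extends over $D_1$. Indeed, the relative Euler number vanishes for $D$, finger moves do not change it, and $A$ contributes zero. The interior of $D_1$ meets $G_1$ in four points for each $j$. These are paired by the disjoint Whitney discs
$$\omega_j^\pm=\omega_j\times0\times\{\pm\epsilon\}.$$

Now apply $r$. For small $\epsilon$, the push took place where $r$ is a local diffeomorphism. So $r(G_1)$ is smooth and is isotopic to $G$ with compact support in $O$. The disc $D'=r(D_1)$ is smooth and satisfies the framing condition.

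By Corollary 3.2, pushing $G_1$ across the discs $\omega_j^\pm$ changes $r(G_1)$ by homeomorphisms supported in disjoint standard balls in $O\setminus\partial D'$. The new surface misses $\operatorname{int}D'$. Finally, apply Lemma 3.3(a) inside each ball, in the complement of $D'$, to turn the changed discs into beads. ∎

We also need the following form of the stabilization theorem of Baykur and Sunukjian [BS], combined with the classification of tubes [Bo].

**Lemma 4.3.** *Let $S_0,S_1$ be smooth surfaces in a smooth manifold $V$ that agree outside a compact set. Suppose each $(V,S_i)$ is homeomorphic to $(\mathbb R^4,\mathbb R^2)$. For some $n$, the sums of $S_0$ and $S_1$ with $n$ standard tori are isotopic with compact support.*

*Proof.* Orient the surfaces so that they agree near infinity. Since $H^2_c(V)=0$, they are the zero sets of transverse sections of one complex line bundle, with the sections equal outside a compact set. A generic path between the sections changes the zero set by isotopy and finitely many moves. Each move is a birth or death of a small unknotted sphere, or an addition or removal of an oriented tube.

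Call two surfaces related if adding tubes to each makes them isotopic with compact support. This relation is transitive, because tubes follow arcs and finitely many arcs can be made disjoint. One tube undoes a birth. Hence $S_0$ and $S_1$ are related.

Suppose a connected oriented surface has complement with fundamental group $\mathbb Z$, generated by a meridian. Then the core of any tube is homotopic, and so isotopic, to a small standard arc. An oriented tube is determined by its core, since $\pi_1(S^2)=0$. So adding the tube is a sum with a standard torus, and the group remains $\mathbb Z$. Apply this to each tube in turn. ∎

**Proposition 4.4.** *Under the hypotheses of Lemma 4.3, $S_0\sim_V S_1$.*

*Proof.* **Step 1: two systems of discs.** Fix a standard ball $b$ for $S_1$. Choose a homeomorphism $(V,S_1)\to(\mathbb R^4,\mathbb R^2)$ such that the preimages $E_1\subset E_2$ of the round balls of radii 1 and 2 lie in $\operatorname{int}b$. Form $G$ by adding $n$ standard tori to $S_1$ in a standard ball inside $\operatorname{int}E_1$, with $n$ as in Lemma 4.3.

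By that lemma, $G$ is also isotopic to $S_0$ with $n$ standard tori added. So $G$ has $n$ disjoint pairs of compressing discs $D_j,D_j^*$, dual at points $x_j$, such that $G/\mathcal D$ is isotopic to $S_0$ with compact support. Here
$$\mathcal D=\bigcup_jD_j,\qquad \mathcal D^*=\bigcup_jD_j^*,\qquad \mathbf x=\{x_1,\dots,x_n\}.$$
The part of $G$ outside the small ball containing the added tori is an annulus. So after a compactly supported isotopy of $(V,G)$, the boundaries of all these discs lie in $\operatorname{int}E_1$.

**Step 2: a chain of topological discs.** Let $r_t$ be a compactly supported topological isotopy, radial in the chosen coordinates, that fixes $E_1$ pointwise and has $r_1(\mathcal D)\subset\operatorname{int}E_2$. It preserves $G$.

If $|s-t|$ is small, then $r_t^{-1}r_s$ moves the compact set $\mathcal D\setminus\operatorname{int}E_1$ too little to meet $\mathcal D^*$. Therefore $r_s(\mathcal D)\cap r_t(\mathcal D^*)=\mathbf x$. Choose a fine partition $0=t_0<\dots<t_m=1$ with $m$ even, and put
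$$W_i=\begin{cases}r_{t_i}(\mathcal D)&i\text{ even},\\ r_{t_i}(\mathcal D^*)&i\text{ odd}.\end{cases}$$
Then $W_i\cap W_{i+1}=\mathbf x$. Choose open sets $O_i\subset V\setminus\mathbf x$ containing $W_i\setminus\mathbf x$, with $O_i\cap O_{i+1}=\emptyset$ and $O_m\subset\operatorname{int}b$.

**Step 3: smoothing the chain.** For $i\ge1$, apply Lemma 4.2 to the $n$ discs of $W_i$, in disjoint open subsets of $O_i$. This modifies $G$ in a compact subset of $O_i$. It gives a surface $G_i$ with a system of compressing discs $W_i'\subset O_i\cup\mathbf x$. Put $G_0=G$, $W_0'=\mathcal D$ and $Y_i=G_i/W_i'$.

Since $O_i$ and $O_{i+1}$ are disjoint, we can make the $i$th and $(i+1)$st modifications together. On the resulting surface, $W_i'$ and $W_{i+1}'$ form $n$ disjoint dual pairs. Compressing $W_i'$ gives a surface obtained from $Y_i$ by isotopy and insertion of beads. Compressing $W_{i+1}'$ gives one obtained in the same way from $Y_{i+1}$.

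Lemma 4.1 now shows that $Y_i\sim_VY_{i+1}$. Hence $S_0\sim_VY_m$. The surface $Y_m$ agrees with $S_1$ outside a compact subset of $\operatorname{int}b$, and meets $b$ in a disc.

**Step 4: merging the singular points.** Insert in $Y_m$ the beads given by $S_0\sim_VY_m$, after sliding them into $b$. Call the result $Y$. It is isotopic to $S_0$ with beads, so $\pi_1(V\setminus Y)=\mathbb Z$. It agrees with $S_1$ outside $b$, so van Kampen's theorem gives $\pi_1(b\setminus Y)=\mathbb Z$. By (Unk), $Y$ is the image of $S_1$ under a homeomorphism supported in $\operatorname{int}b$.

Enclose the beads of the other description in a single ball $b'$. Thus $Y$ is also obtained from an isotopic copy of $S_0$, with standard ball $b'$, by a homeomorphism supported in $\operatorname{int}b'$. Since $Y\setminus b'$ is a smooth annulus, we can move $b'$ by an isotopy of $(V,Y)$ until $Y\cap b\subset\operatorname{int}b'$.

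Apply Lemma 3.3(a), inside $\operatorname{int}b\cap\operatorname{int}b'$, to a disc slightly smaller than $Y\cap b$ containing all the singular points. The resulting surface is admissible and has at most one singular point. It is $S_1$ with a bead in $b$, and it is also an isotopic copy of $S_0$ with a bead in $b'$. ∎

**Proposition 4.5.** *Let $S_0$ and $S_1=u(S_0)$ be admissible surfaces in $M$, where $u$ is a homeomorphism compactly supported in a chart $V$ for $S_0$. Then $S_0\sim_VS_1$.*

*Proof.* Shrink $V$ so that it contains only finitely many singular points, and work inside $V$. Orient $V$, and orient the surfaces compatibly near infinity.

Insert beads in $S_0$ carrying copies of the singular germs of $S_1$, and beads in $S_1$ carrying copies of the original singular germs of $S_0$. We can insert them so that the singular points of the two surfaces are now paired by germs of diffeomorphisms preserving both orientations. By the disc theorem, after a compactly supported isotopy the two oriented surfaces have the same singular set $Z$ and agree near it.

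There is a diffeomorphism $\psi:S_1\setminus Z\to S_0\setminus Z$ that is the identity near $Z$ and near infinity. Choose disjoint proper rays in $S_1$, one starting at each point of $Z$ and smooth away from that point. Let $\rho$ be their union.

Along each ray choose a thin compact strip $\sigma\subset S_1\setminus Z$, long enough that $\psi$ is the identity near its ends and near the rest of the ray. The cores of $\psi(\sigma)$ and $\sigma$ are homotopic rel ends. By general position they are isotopic, avoiding the remaining parts of the rays. A thin strip is determined rel ends by its core, since $\pi_1(S^2)=0$. So after another compactly supported isotopy, $S_0$ and $S_1$ agree near $\rho$.

The surfaces $S_i\setminus\rho$ are smooth and agree outside a compact subset of $V\setminus\rho$. By the Schoenflies theorem, the rays are topologically standard in each plane $S_i$. So each pair $(V\setminus\rho,S_i\setminus\rho)$ is homeomorphic to $(\mathbb R^4,\mathbb R^2)$. Apply Proposition 4.4 in $V\setminus\rho$. ∎

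## 5. Arbitrary topological isotopies

**Proposition 5.1.** *If admissible surfaces $S,S'\subset M$ are related by a topological isotopy compactly supported in an open set $O$, then $S\sim_OS'$.*

*Proof.* Call a homeomorphism $f$ with compact support in $O$ *good* if $f(S)$ is admissible.

*Claim.* For each compact $C\subset O$ there is $\delta>0$ such that $f(S)\sim_Of'(S)$ whenever $f,f'$ are good and $f^{-1}f'$ is supported in $C$ and is $\delta$-close to the identity.

Cover $C$ by open sets $V_1,\dots,V_m\subset O$, each either a chart for $S$ or disjoint from $S$. We induct on $m$. If $m=1$, then either $f(S)=f'(S)$ or Proposition 4.5 applies in the chart $f(V_1)$. This case needs no closeness assumption.

Let $m>1$. By (EK1) there are compact sets $C_1\subset V_m$ and $C_2\subset V_1\cup\dots\cup V_{m-1}$ such that, for small $\delta$, we can write $f^{-1}f'=uv$ with $u,v$ close to the identity and supported in $C_1,C_2$. Fix compact neighborhoods $C_i^+$ of $C_i$ in the same two open sets.

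The map $fu$ agrees with $f$ off $C_1$ and with $f'$ off $C_2$. So $fu(S)$ is admissible outside $fu(C_1\cap C_2)$. By Lemma 3.3(b), there is a homeomorphism $w$, supported in $C_1^+\cap C_2^+$ and arbitrarily close to the identity, such that $f''=fuw$ is good.

Since $f^{-1}f''=uw$ is supported in $C_1^+$, the case $m=1$ gives $f(S)\sim_Of''(S)$. Since $f''^{-1}f'=w^{-1}v$ is supported in $C_2^+$ and close to the identity, induction gives $f''(S)\sim_Of'(S)$. This proves the claim.

Now let $h_t$ be the given isotopy. Let $C\subset O$ be a compact neighborhood of its support, and take $\delta$ from the claim. Choose $0=t_0<\dots<t_l=1$ so that each $h_{t_i}^{-1}h_{t_{i+1}}$ is $\delta/2$-close to the identity. The maps $h_0$ and $h_1$ are good. By Lemma 3.3(b), the other $h_{t_i}$ become good after arbitrarily small perturbations supported in $C$. Apply the claim to consecutive maps. ∎

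**Proposition 5.2.** *If $F$ and $F'$ are topologically isotopic proper 2-knots, then $F\sim F'$.*

*Proof.* Let $h_t$ be a topological isotopy with $h_1(F)=F'$. The map $(x,t)\mapsto h_t(x)$ is proper. So we can choose shells $N_i=\{a_i\le|x|\le a_i+1\}$, with $a_i\to\infty$, whose tracks $\bigcup_th_t(N_i)$ have bounded open neighborhoods $A_i$ forming a locally finite family with disjoint closures.

By (EK2) there is a topological isotopy $g_t$ that agrees with $h_t$ on every $N_i$, has compact support in each $A_i$, and is the identity elsewhere. Then $c_t=g_t^{-1}h_t$ fixes the shells. Hence it has compact support in each component $O_j$ of the complement of their middle spheres.

The surface
$$T=c_1(F)=g_1^{-1}(F')$$
is smooth outside the intersection of the supports of $c_t$ and $g_t$. Apply Lemma 3.3(b) in each $O_j\cap A_i$ to obtain an admissible surface $T'$. Proposition 5.1, applied in each $O_j$, gives $F\sim T'$. Applied in each $A_i$, it gives $T'\sim F'$. ∎

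## 6. Proof of Theorem A

We recall end sums from [G25, §2.2]. A ray in a smooth surface has a closed tubular neighborhood diffeomorphic to the half-space pair $(\mathbb R^4_+,\mathbb R^2_+)$. To form $F\natural P$, remove the interior of such a neighborhood from each pair and glue the boundaries. The gluing respects the ambient orientations, an orientation of $P$, and a local orientation of $F$ along the ray.

Rays in an annular end of $F$ are unique up to isotopy of the pair. A countable end sum of oriented planes is independent of the rays, the order and the grouping [G25, Proposition 2.3].

**The plane $U$.** Cap off a bead $\beta$ with a standard ball pair to get a sphere $\hat\beta\subset S^4$. Delete its singular point, or any point of $\hat\beta$ if it is smooth. The result is an exotic plane $P_\beta\subset\mathbb R^4$.

These planes, with all choices of orientations, fall into countably many isotopy classes. Indeed, there are countably many admissible germs. By the disc theorem, the germ determines $P_\beta$ outside a compact set, up to diffeomorphism of $\mathbb R^4$. And only countably many isotopy classes of smooth surfaces agree with a given one outside a compact set.

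Let $U$ be the end sum of infinitely many copies of each of these oriented planes. It is an exotic plane, and its isotopy class does not depend on its orientation. Moreover $P_\beta\natural U\cong U$ for every bead $\beta$, and every nonempty countable end sum of copies of $U$ is isotopic to $U$.

**From beads to planes.** By Proposition 5.2, after an isotopy there is one surface $S$ that is obtained both from $F$ and from $F'$ by inserting locally finite families of beads.

Mark the singular point of each singular bead and one interior point of each smooth bead, choosing the latter points to be distinct smooth points of $S$. Let $Z$ be the resulting closed discrete set. Choose a locally finite family of disjoint proper rays $\rho_p\subset S$, for $p\in Z$, with $\rho_p$ starting at $p$ and smooth away from $p$. Let $\rho$ be their union.

By an isotopy of the smooth part of $S$, shrink each bead disc of the first family to a small disc about its marked point $p$ that meets $\rho$ in an initial segment of $\rho_p$. Extending this isotopy to $(\mathbb R^4,S)$ moves the balls and replaces $F$ by an isotopic surface. Add trivial beads at the other points of $Z$. Do the same for the second family. Both descriptions now have one bead at each $p\in Z$, say $\beta_p$ in the ball $B_p$ and $\beta_p'$ in the ball $B_p'$.

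Let $H_p$ be the union of $B_p$ with a thin tubular neighborhood of the rest of $\rho_p$. The pairs $(H_p,H_p\cap F)$ form a locally finite family of disjoint half-space pairs.

Consider $(H_p\setminus\rho_p,\,(H_p\cap S)\setminus\rho_p)$. Gluing a standard half-space pair to its boundary gives $(S^4,\hat\beta_p)$ minus an arc in $\hat\beta_p$ from $p$ to a smooth point. This is $(\mathbb R^4,P_{\beta_p})$ minus a ray in the plane, and deleting such a ray does not change the diffeomorphism type of the pair. Hence $(\mathbb R^4\setminus\rho,S\setminus\rho)$ is an end sum of $F$ with the planes $P_{\beta_p}$. The same argument applies to $F'$, so
$$F\natural\{P_{\beta_p}\}\cong F'\natural\{P_{\beta'_p}\}.$$

For each $p$, take a ray of $S\setminus\rho$ that converges to $p$ and lies in $\operatorname{int}B_p\cap\operatorname{int}B_p'$. End sum a copy of $U$ along each of these rays. This replaces each summand $P_{\beta_p}$ by $P_{\beta_p}\natural U\cong U$, and likewise each $P_{\beta_p'}$. The first assertion follows.

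**Finite type.** Suppose $F$ has finite genus and finitely many ends. By adding trivial beads, arrange that every end receives at least one ray. After truncation, the rays going to one end lie in an annular neighborhood of it. Cut this annulus along one further ray, parallel to one of them. This shows that they all lie in a closed half-plane in $F$.

A tubular neighborhood of this half-plane is a half-space pair. So the sums at this end amount to a single sum with a countable end sum of copies of $U$, which is $U$. The same holds for $F'$. Finally, taking $F=P$ and $F'=\mathbb R^2$ gives $P\natural U\cong U$. ∎

## 7. Proof of Theorem B

Let $CH_m$ be the Casson handle with $m$ positive double points in its first stage and one positive double point in each later kinky handle. We use three known results.

**(CH)** Every Casson handle is homeomorphic rel boundary to an open 2-handle, and its interior is diffeomorphic to $\mathbb R^4$ [F].

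**(St)** Attach $CH_m$ to a Stein 1-handlebody along each component $L_j$ of a Legendrian link, with framing $tb(L_j)-1+2m$. The interior of the result is Stein. Its class $c_1$ is represented by the cocycle whose value on the $j$th handle is the rotation number of $L_j$ [G98, Theorem 3.1 and its proof].

**(Adj)** If a closed connected oriented smooth surface of genus $g$ represents a nonzero class $x$ in a Stein surface, then $2g-2\ge x\cdot x+|\langle c_1,x\rangle|$ ([LM], [GS, Theorem 11.4.7]).

An end sum of 4-manifolds contains each summand as an open subset. Also, $\Sigma(F\natural\mathcal P)$ is the end sum of $\Sigma(F)$ with the manifolds $\Sigma(P)$, $P\in\mathcal P$.

Call an oriented 4-manifold *Stein-embeddable* if each compact codimension-0 submanifold embeds in a Stein surface, preserving orientation. The covers of small planes are examples. The next lemma extends the argument for small summands in [E], which is credited there to Gompf. Bennett [Be] also used exotic $\mathbb R^4$'s in Stein surfaces to control genera.

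**Lemma 7.1.** *Let $X$ be a Stein surface homeomorphic to the interior of a compact manifold with connected boundary. Let $X'$ be an end sum of $X$ with countably many Stein-embeddable manifolds $R_i$ homeomorphic to $\mathbb R^4$. Then $X'$ is Stein-embeddable, and (Adj) holds in $X'$ with $c_1=c_1(X)$, under the identification $H_2(X')=H_2(X)$.*

*Proof.* A compact set involves only finitely many summands, say $R_1,\dots,R_l$. All ends are topologically collared, so the sum is independent of the rays [CG, Theorem 1.1]. It is therefore exhausted by boundary sums $X_0\natural K_1\natural\cdots\natural K_l$, where $X_0\subset X$ is a Stein subdomain and each $K_i\subset R_i$ is compact and connected with connected boundary.

Embed $K_i$ in the interior of a connected Stein domain $Z_i$. Its complement is connected, since $\partial K_i$ is. So an arc in the complement joins $\partial K_i$ to $\partial Z_i$. These arcs give an embedding
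$$X_0\natural K_1\natural\cdots\natural K_l\hookrightarrow X_0\natural Z_1\natural\cdots\natural Z_l$$
that is the identity on $X_0$. The target is a Stein domain whose $c_1$ restricts to $c_1(X_0)$.

Given a closed surface in $X'$, choose the compact set to contain it together with a homology to a cycle in $X$. Then apply (Adj) in the target. ∎

**The surfaces.** Suppose the ribbon surface has $d$ minima and $e$ saddles. Then $b_1(F_0)=e-d+1>0$. Put the saddles at one level above the minima. Passing a saddle amounts to attaching a pairwise 1-handle $(B^1\times B^3,B^1\times B^1)$, followed by a 2-handle that misses the surface and cancels the 1-handle (compare [GS, §6.2]).

Thus the surface lies in a 1-handlebody $N$ with $e$ 1-handles, and $B^4$ is obtained from $N$ by attaching $e$ cancelling 2-handles away from the surface. Replace each of these 2-handles by $CH_m$ and delete the boundary. By (CH), the resulting pair is homeomorphic to $(\mathbb R^4,F_0)$.

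The attaching circles are in cancelling position, so $N$ is a boundary sum of collars on their attaching regions. The new ambient manifold is therefore an end sum of interiors of Casson handles. By (CH) it is the standard $\mathbb R^4$. We obtain a proper 2-knot $F(m)$. It is topologically isotopic to $F_0$, since every orientation-preserving homeomorphism of $\mathbb R^4$ is topologically isotopic to the identity (see [G25, §1]).

**The covers.** The double branched cover $\widetilde N$ of $N$ is a 1-handlebody with $d-1+e$ 1-handles. The cover $\Sigma(F_0)$ is the interior of $\widetilde N$ with $2e$ 2-handles attached. Hence $H_2(\Sigma(F_0))$ is a subgroup of $\mathbb Z^{2e}$ of rank at least $e-d+1>0$. The cover $\Sigma(F(m))$ is obtained by replacing all these 2-handles by $CH_m$.

Fix a Legendrian position $L_1,\dots,L_{2e}$ of the attaching link. Let $f_j$ be the attaching framings and $r_j$ the rotation numbers. For large $m$, add
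$$s_j=tb(L_j)-1+2m-f_j$$
zigzags to $L_j$, all of one sign. By (St), $\Sigma(F(m))$ has Stein structures whose Chern cocycles take the values $r_j\pm s_j$, with the signs chosen freely.

Given a nonzero class $x=(x_j)$, choose the $j$th sign to be that of $x_j$. For $m$ large enough that all $s_j\ge|r_j|$,
$$\langle c_1,x\rangle\ge\sum_j|x_j|\,(s_j-|r_j|)\ge2m-c_0,$$
where $c_0$ is independent of $m$ and $x$.

Let $\nu$ be the self-intersection of one fixed nonzero class in $H_2(\Sigma(F_0))$. For a smooth oriented 4-manifold $X$, let $\gamma(X)$ be the least genus of a closed connected oriented smooth surface representing a nonzero class of square $\nu$. This is finite for all the covers considered here.

By (Adj) and Lemma 7.1, there is a constant $c$ such that, for all large $m$,
$$\gamma\big(\Sigma(F(m)\natural\mathcal P)\big)\ge m-c \tag{$*$}$$
whenever $\Sigma(P)$ is Stein-embeddable for every $P\in\mathcal P$.

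Define $F_n=F(m_n)$ inductively, taking $m_n$ so large that $(*)$ holds and
$$m_n-c>\gamma(\Sigma(F_i))\qquad\text{for all }0\le i<n.$$
The same estimate applies to classes of square $-\nu$. So the covers are pairwise nondiffeomorphic, even allowing reversal of orientation.

**Conclusion.** Suppose $F_n\natural\mathcal P\cong F_k\natural\mathcal Q$, with $k\ge1$ and $\mathcal Q$ consisting of small planes. Let $X$ be the common double branched cover.

By $(*)$ and Lemma 7.1 applied to the right side, $\gamma(X)\ge m_k-c$ and $X$ is Stein-embeddable. Each $\Sigma(P)$ with $P\in\mathcal P$ is an open subset of $X$, so it too is Stein-embeddable. If $n\ge1$, then $(*)$ therefore also gives $\gamma(X)\ge m_n-c$.

Both $\Sigma(F_n)$ and $\Sigma(F_k)$ embed in $X$, inducing isomorphisms on $H_2$. With $i=\min(n,k)$ and $j=\max(n,k)$, we obtain
$$m_j-c\le\gamma(X)\le\gamma(\Sigma(F_i)).$$
By the choice of $m_j$, this forces $n=k$. ∎

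**Remark.** Eli's covers $\mathcal M_m$ of Möbius strips are Stein, and (Adj) gives their exact minimal genus $m$. If $\mathcal M_m\natural R$ is diffeomorphic to $\mathcal M_k$ for some $R$ homeomorphic to $\mathbb R^4$, then $R$ is Stein-embeddable, and Lemma 7.1 gives $m=k$. This rules out the possibility, raised in [E, §4], that $\mathcal M_2$ is an end sum of $\mathcal M_m$, $m>2$, with a large exotic $\mathbb R^4$.

## References

[BS] R. İ. Baykur and N. Sunukjian, Knotted surfaces in 4-manifolds and stabilizations, *J. Topol.* 9 (2016).

[Be] J. Bennett, Exotic smoothings via large $\mathbb R^4$'s in Stein surfaces, arXiv:1410.6454.

[Bo] J. Boyle, Classifying 1-handles attached to knotted surfaces, *Trans. Amer. Math. Soc.* 306 (1988).

[CG] J. Calcut and R. Gompf, On uniqueness of end sums and 1-handles at infinity, *Algebr. Geom. Topol.* 19 (2019).

[CK] J. C. Cha and B. Kim, Light bulb smoothing for topological surfaces in 4-manifolds, arXiv:2303.12857.

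[CP] A. Conway and M. Powell, Characterisation of homotopy ribbon discs, *Adv. Math.* 391 (2021).

[EK] R. Edwards and R. Kirby, Deformations of spaces of imbeddings, *Ann. of Math.* 93 (1971).

[E] S. Eli, Irreducible proper 2-knots from exotic open 2-handles, arXiv:2607.19481.

[F] M. Freedman, The topology of four-dimensional manifolds, *J. Differential Geom.* 17 (1982).

[FQ] M. Freedman and F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[FT] M. Freedman and L. Taylor, A universal smoothing of four-space, *J. Differential Geom.* 24 (1986).

[GOP] D. Galvin, P. Orson and M. Powell, Smooth stable isotopy of topologically isotopic surfaces, arXiv:2606.06299.

[G98] R. Gompf, Handlebody construction of Stein surfaces, *Ann. of Math.* 148 (1998).

[G05] R. Gompf, Stein surfaces as open subsets of $\mathbb C^2$, *J. Symplectic Geom.* 3 (2005).

[G17] R. Gompf, Minimal genera of open 4-manifolds, *Geom. Topol.* 21 (2017).

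[G25] R. Gompf, Topologically trivial proper 2-knots, *Geom. Topol.* 29 (2025).

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, American Mathematical Society, 1999.

[LM] P. Lisca and G. Matić, Stein 4-manifolds with boundary and contact structures, *Topology Appl.* 88 (1998).

[Q] F. Quinn, Ends of maps III: dimensions 4 and 5, *J. Differential Geom.* 17 (1982).
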